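\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[The maximum principle and sums of squares]
{The Maximum Principle, Degenerate Schr\"odinger Equations
and Non-analytic Solutions of Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\mathfrak n=V_1\oplus\dots\oplus V_{m+1}$ be a stratified Lie algebra
and $N$ its group, which we take simply connected since our questions are
local. A basis $\mathcal B=\{X_1,\dots,X_d\}$ of the generating layer $V_1$,
viewed as a family of left-invariant vector fields, gives the equation
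\begin{equation}\label{L}
Lu=\sum_{k=1}^d X_k^2u=0 .
\end{equation}
Its distribution solutions are smooth by H\"ormander's theorem \cite{Ho}.
Since the work of Baouendi and Goulaouic \cite{BG} it has been known that they
can fail to be analytic.

Treves \cite{Tr} proposed that, for sums of squares, this failure is governed
by non-symplectic strata of the characteristic set. (Albano, Bove and Mughetti
\cite{ABM} have since shown that it can occur without them.) Chanillo \cite{C}
attached induced representations to such strata, with a complex parameter as
in Helffer \cite{H}, and arrived at the problem
\begin{equation}\label{S}
-\Delta f+\bigl(q(t)-\lambda p(t)\bigr)f=0,\qquad t\in\R^n .
\end{equation}
Here $q$ and $p$ are non-negative homogeneous polynomials of degrees $2m>2s$.
Near the zeros of $q$ the potential may be unbounded below. The main theorem of
that paper, \cite[Theorem 3.2]{C}, states that if $q$ does not vanish to too
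high an order on the unit sphere, then for some $\lambda>0$ there is a positive
solution bounded by $C(1+|t|)^{(m+1)(n-1)}$. The later papers of
Chanillo--Helffer--Laptev \cite{CHL} and Helffer--Robert--Wang \cite{HRW} treat
a different family, $-\Delta+(P-\lambda)^2$, by computing traces.

The proof in \cite{C} takes six lemmas. It involves compactness in tapering
tubes, two-sided bounds for truncated eigenvalues, a differential equation for
spherical means and repeated use of Harnack's inequality. It is written for
$n=2$, and a Whitney decomposition is indicated for higher dimensions.

We give a short proof for all $n$. Take the first Dirichlet eigenfunction on a
large ball and normalize its \emph{maximum} to be $1$. The upper bound is then
automatic, and all that must be shown is that the maximum point stays bounded
as the ball grows. This follows from one comparison function and the
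equivalence of norms on polynomials of bounded degree. The same step shows that
the solution decays like $e^{-c|t|^{s+1}}$, which is stronger than the
conclusion in \cite{C}.

Several ideas are borrowed. Exhaustion by balls is the usual way to construct
principal eigenfunctions; see Berestycki and Rossi \cite{BR}, who obtain
bounded ones when the potential has a positive lower bound near infinity.
Measuring a polynomial potential by its maximum on a suitably scaled ball comes
from the uncertainty principle of Fefferman and Phong \cite{F}. Our Lemma
\ref{growth} is a growth lemma in the manner of Landis \cite{La}, and is
related to Shen's decay estimates for non-negative potentials \cite{Sh}. One
could also reach Chanillo's theorem from the weighted $L^2$ inequalities in
\cite{F,HN,Sh}, by deducing a compact embedding, minimizing on $\R^n$, and
converting the $L^2$ bound to a pointwise one. We need neither those
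inequalities nor these further steps. Beyond the existence of eigenfunctions on
a ball, we use only the maximum principle and standard elliptic regularity.

Section 2 rederives, in a few lines, Chanillo's passage from Schr\"odinger
equations to non-analytic solutions of \eqref{L}. Section 3 proves the main
theorem, independently of Section 2, and then recovers the application
\cite[Theorem 3.11]{C} without its restriction to $n=2$. Section 4 has two
examples.

\section{Induced Representations and Non-analytic Solutions}

The constructions in this section are those of \cite[\S2]{C}. Fix $0\le s<m$.
Let $\ell_1,\ell_2$ be non-zero real linear forms on $\mathfrak n$ that vanish
on all layers except $V_{s+1}$ and $V_{m+1}$ respectively. Put
$\ell=\sigma\ell_1+\ell_2$, where $\sigma\in\mathbb C$. We call a subset of
$\mathcal B$, numbered as $\mathcal S=\{X_1,\dots,X_n\}$, \emph{admissible} if
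$\ell_1$ and $\ell_2$ vanish on $[\mathfrak h,\mathfrak h]$, where
\[
\mathfrak h=\operatorname{span}(\mathcal B\setminus\mathcal S)
\oplus V_2\oplus\dots\oplus V_{m+1}.
\]
Such a set is non-empty, as $V_{m+1}\subseteq[\mathfrak n,\mathfrak n]$. The
standing assumption \cite[(2.4)]{C} says that $\mathcal B$ is admissible. The
set $\mathcal S$ used there is constructed to be admissible, and it contains no
central element.

For $t\in\R^n$ write $T=t_1X_1+\dots+t_nX_n$. Since
$\mathfrak h\supseteq[\mathfrak n,\mathfrak n]$, each $a\in N$ is uniquely
$e^Ye^T$, with $Y\in\mathfrak h$ and $t$ depending polynomially on $a$. For
$f\in C^\infty(\R^n)$ set
\[
f^\sharp(e^Ye^T)=e^{i\ell(Y)}f(t).
\]
For admissible $\mathcal S$, the map $e^Y\mapsto e^{i\ell(Y)}$ is a character
of $\exp\mathfrak h$. Hence the $f^\sharp$ are exactly the smooth functions $F$
with $F(e^Ya)=e^{i\ell(Y)}F(a)$ for $Y\in\mathfrak h$, $a\in N$. Right
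translation on this space is the induced representation $\pi_\ell$, and
$Xf^\sharp=(d\pi_\ell(X)f)^\sharp$ for $X\in\mathfrak n$.

\begin{theorem}[{\cite[2.1, 2.2, 2.5]{C}}]\label{rep}
For admissible $\mathcal S$ there are real homogeneous polynomials $p_k,q_k$ of
degrees $s,m$, possibly zero, such that
\[
d\pi_\ell(L)=\sum_{k\le n}\Bigl(\frac{\partial}{\partial t_k}
+i(\sigma p_k+q_k)\Bigr)^2-\sum_{k>n}(\sigma p_k+q_k)^2 .
\]
\textup{(1)} If the elements of $\mathcal S$ commute, then $p_k=q_k=0$ for
$k\le n$.

\noindent\textup{(2)} If $X_d\notin\mathcal S$ is central, $s=0$ and $\ell_1$
is the coordinate along $X_d$, then $p_d=1$, $q_d=0$, and $p_k=0$ for $k<d$.
\end{theorem}

\begin{proof}
Write $e^Te^{\tau X_k}=e^{Y_k(t,\tau)}e^{T'}$, where $T'=T+\tau X_k$ for
$k\le n$ and $T'=T$ for $k>n$. Then $Y_k\in\mathfrak h$ and $Y_k(t,0)=0$. Apply
the automorphism $\delta_\rho$ that multiplies $V_i$ by $\rho^i$. We find
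$\delta_\rho Y_k(t,\tau)=Y_k(\rho t,\rho\tau)$, so the polynomials
$\ell_1(Y_k)$ and $\ell_2(Y_k)$ are homogeneous of degrees $s+1$ and $m+1$. Let
$p_k$ and $q_k$ be their $\tau$-derivatives at $\tau=0$. Differentiating
$f^\sharp(e^Te^{\tau X_k})$ gives
$d\pi_\ell(X_k)=\partial/\partial t_k+i(\sigma p_k+q_k)$, with the first term
absent for $k>n$.

In case (1), $Y_k=0$ for $k\le n$. In case (2), $Y_d=\tau X_d$, while for $k<d$
the $V_1$-component of $Y_k$ is $0$ or $\tau X_k$.
\end{proof}

\begin{theorem}[{\cite[2.3]{C}}]\label{sol}
Let $f$ be smooth, with $d\pi_\ell(L)f=0$ and
$|f(t)|\le C_1e^{C_2|t|^{s+1}}$. Then
\[
u(a)=\int_0^\infty f^\sharp(\delta_\rho a)\,e^{-\rho^{s+1}}d\rho
\]
is a smooth solution of \eqref{L} near the origin. Let $Z\in V_{m+1}$ with
$\ell_2(Z)=1$. Along the line $e^{\tau Z}$, the function $u$ vanishes if
$f(0)=0$, and has Gevrey order exactly $(m+1)/(s+1)$ at the origin if
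$f(0)\ne0$.
\end{theorem}

\begin{proof}
We have $Lf^\sharp=0$, and so $L(f^\sharp\circ\delta_\rho)=0$ by homogeneity.
For $a=e^Ye^T$,
\[
f^\sharp(\delta_\rho a)
=e^{i\sigma\rho^{s+1}\ell_1(Y)+i\rho^{m+1}\ell_2(Y)}f(\rho t).
\]
The integral therefore converges uniformly where
$|\sigma\ell_1(Y)|+C_2|t|^{s+1}<1/2$. There $u$ is a distribution solution,
hence smooth. Taking $Y=\tau Z$ and $t=0$ gives
\[
\Bigl|\frac{d^k}{d\tau^k}u(e^{\tau Z})\Bigr|
\le|f(0)|\int_0^\infty\rho^{(m+1)k}e^{-\rho^{s+1}}d\rho
=\frac{|f(0)|}{s+1}\,\Gamma\Bigl(\frac{(m+1)k+1}{s+1}\Bigr),
\]
with equality at $\tau=0$. Stirling's formula gives the Gevrey order.
\end{proof}

\section{The Schr\"odinger Equation and the Maximum Principle}

Suppose the elements of $\mathcal S$ commute and $p_kq_k=0$ for each $k$. With
$\sigma=i\sqrt\lambda$, the equation $d\pi_\ell(L)f=0$ becomes \eqref{S} for
$p=\sum p_k^2$ and $q=\sum q_k^2$. We now solve \eqref{S}, with no reference to
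the group.

\begin{theorem}\label{main}
Let $q\ge0$ and $p\ge0$ be non-zero homogeneous polynomials on $\R^n$ of
degrees $2m>2s$. Let $j$ be the maximal order of vanishing of $q|_{S^{n-1}}$,
with $j=0$ if $q$ has no zero on $S^{n-1}$. Assume that
\begin{equation}\label{gamma}
\gamma:=2m-2s-j(s+1)>0 .
\end{equation}
Then for some $\lambda>0$ equation \eqref{S} has a smooth solution with
$f(0)=1$ and, for some constants $C,c>0$,
\[
0<f(t)\le Ce^{-c|t|^{s+1}},\qquad t\in\R^n .
\]
\end{theorem}

For $j=0$ condition \eqref{gamma} holds automatically. For $j>0$ it is the
condition $(2s-2m+j)/j+s<0$ of \cite[(3.1)]{C}. Thus both cases of
\cite[Theorem 3.2]{C} are covered.

We need one lemma. Let $B_R$ be the open ball of radius $R$ about $0$, let
$B=B_1$, and write $\|Q\|=\max_{\overline B}|Q|$.

\begin{lemma}\label{growth}
There is $\eps=\eps(n,m)\in(0,1)$ with the following property. Let $Q\ge0$ be a
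polynomial of degree at most $2m$ with $\|Q\|\ge2$. Let $g\le1$ be continuous
on $\overline B$. Suppose that on $\Omega=\{y\in B:g(y)>1/2\}$ the function $g$
is $C^2$ and $\Delta g\ge(Q-\eps)g$. Then $g(0)\le1-\eps$.
\end{lemma}

\begin{proof}
Let $G>0$ be the Green function of $-\Delta$ on $B$. The expression
$\int_BG(0,y)|P(y)|\,dy$ is a norm on the finite-dimensional space of
polynomials $P$ of degree at most $2m$. Choose $\eps\in(0,1)$ so that it is
always at least $2\eps\|P\|$.

Solve $-\Delta h=Q/\|Q\|$ in $B$ with $h=0$ on $\partial B$. Then
$h(0)\ge2\eps$, and $h\le(1-|y|^2)/(2n)\le1/2$ by comparison. Put
\[
v=g+h+\eps|y|^2 .
\]
In $\Omega$ we have $\Delta v\ge(Q/2-\eps)-Q/2+2n\eps>0$, so the maximum of $v$
over $\overline B$ is attained outside $\Omega$. At such a point either $h=0$
or $g\le1/2$, and in both cases $v\le1+\eps$. Hence
$g(0)+2\eps\le v(0)\le1+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
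\emph{Step 1: eigenfunctions on balls.} For $R=1,2,\dots$ let
\[
\lambda_R=\min\Bigl\{\int|\nabla\phi|^2+q\phi^2:\
\phi\in H^1_0(B_R),\ \int p\phi^2=1\Bigr\}.
\]
The minimum is attained by Rellich's theorem, and $0\le\lambda_R\le\lambda_1$.
The absolute value $f_R$ of a minimizer is again a minimizer. It solves
$\Delta f_R=(q-\lambda_Rp)f_R$ in $B_R$, is smooth up to the boundary
\cite[Theorem 8.13]{GT}, and vanishes there. Extend $f_R$ by zero and multiply
it by a constant so that $\max f_R=1$.

\smallskip
\emph{Step 2: the maximum points stay bounded.} Fix $\eta\in(0,1)$ with
$4^s\eta^2\lambda_1\|p\|\le\eps$. For $|x|\ge1$ put
\[
r=\eta|x|^{-s},\qquad Q(y)=r^2q(x+ry).
\]
Since $r\le|x|$, we have $p(x+ry)\le(2|x|)^{2s}\|p\|$ for $y\in B$, and so
\begin{equation}\label{small}
r^2\lambda_R\,p(x+ry)\le\eps,\qquad y\in B .
\end{equation}
By the definition of $j$, the function
$\sum_{|\alpha|\le j}|\partial^\alpha q|$ has no zero on $S^{n-1}$, so it has a
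positive minimum there. By homogeneity,
\[
\partial^\alpha Q(0)
=r^2|x|^{2m}\,(r/|x|)^{|\alpha|}\,(\partial^\alpha q)(x/|x|).
\]
Equivalence of norms now gives, with $c_1,c_2>0$ independent of $x$,
\[
\|Q\|\ge c_1\sum_{|\alpha|\le j}|\partial^\alpha Q(0)|
\ge c_2\,r^{j+2}|x|^{2m-j}=c_2\,\eta^{j+2}|x|^\gamma .
\]
As $\gamma>0$, there is $R_0\ge1$, independent of $R$, such that $\|Q\|\ge2$
for $|x|\ge R_0$. We claim that
\begin{equation}\label{key}
f_R(x)\le(1-\eps)\max_{|t-x|\le r}f_R(t),\qquad|x|\ge R_0 .
\end{equation}
Let $K$ be the maximum on the right; we may assume $K>0$. Put
$g(y)=f_R(x+ry)/K$. Where $g>1/2$, the point $x+ry$ lies in $B_R$, and
$\Delta g\ge(Q-\eps)g$ by \eqref{small}. So Lemma \ref{growth} gives
\eqref{key}. In particular, every $f_R$ attains its maximum $1$ in $B_{R_0}$.

\smallskip
\emph{Step 3: the limit.} On each fixed ball, $f_R$ and $\Delta f_R$ are
uniformly bounded for large $R$. By the interior gradient estimate
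\cite[Theorem 3.9]{GT}, along a subsequence $f_R\to f$ locally uniformly and
$\lambda_R\to\lambda\ge0$. The limit solves \eqref{S} weakly and is therefore
smooth. It satisfies $0\le f\le1$, and by Step 2 it takes the value $1$. Since
$\Delta f-qf\le0$, the strong maximum principle \cite[Theorem 3.5]{GT} gives
$f>0$. If $\lambda$ were $0$, then $f$ would be subharmonic with an interior
maximum. This would force $f\equiv1$ and $q\equiv0$. Thus $\lambda>0$, and
$f/f(0)$ is a bounded positive solution. This already proves
\cite[Theorem 3.2]{C}.

\smallskip
\emph{Step 4: decay.} Inequality \eqref{key} passes to $f$. If $|t-x|\le r$,
then $|t|^{s+1}\ge(|x|-r)^{s+1}\ge|x|^{s+1}-(s+1)$. Hence
$M(\tau)=\sup\{f(t):|t|^{s+1}\ge\tau\}$ satisfies
$M(\tau)\le(1-\eps)M(\tau-s-1)$ for $\tau\ge R_0^{s+1}$. Since $M\le1$,
iteration gives $M(\tau)\le Ce^{-c\tau}$.
\end{proof}

When $s=0$, a bounded solution exists with no condition on the zeros of $q$.
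Compare \cite[Propositions 3.9, 3.10]{C} for $n=2$. The proof reduces to
polynomials that cannot be written in fewer linear variables, a condition
familiar from criteria for discrete spectrum \cite{Si}.

\begin{proposition}\label{szero}
Let $q\ge0$ be a homogeneous polynomial of degree $2m\ge2$ on $\R^n$, possibly
zero. For some $\lambda>0$ the equation $-\Delta f+(q-\lambda)f=0$ has a
bounded smooth solution with $f(0)=1$.
\end{proposition}

\begin{proof}
If $q\equiv0$, take $\lambda=1$ and $f=\cos t_1$. Otherwise rotate so that $q$
depends only on $t_1,\dots,t_k$, with $k$ minimal. It suffices to solve the
equation in $\R^k$. Suppose that $q|_{S^{k-1}}$ vanishes to order at least $2m$
at $\omega$. By homogeneity so does $q$, and the polynomial
$y\mapsto q(\omega+y)$ equals its part of degree $2m$, which is $q(y)$. Then
$q$ is periodic, hence constant, in the direction $\omega$. This contradicts
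the minimality of $k$. So $j<2m$, and Theorem \ref{main} applies with $p=1$.
\end{proof}

The case $\#\mathcal S=2$ of the next result is \cite[Theorem 3.11]{C}.

\begin{theorem}\label{app}
Let $X_d$ be central, let $s=0$, and let $\ell_1$ be the coordinate along
$X_d$. Suppose that $\mathcal S\subseteq\mathcal B\setminus\{X_d\}$ is
admissible and that its elements commute. Then \eqref{L} has a solution near
the origin whose Gevrey order there is exactly $m+1$.
\end{theorem}

\begin{proof}
By Theorem \ref{rep}, $d\pi_\ell(L)=\Delta-q-\sigma^2$ with
$q=\sum_{n<k<d}q_k^2$. Take $\lambda$ and $f$ from Proposition \ref{szero}, put
$\sigma=i\sqrt\lambda$, and apply Theorem \ref{sol}.
\end{proof}

\begin{remark}
As in \cite{C}, the order has been computed along a line in $\exp V_{m+1}$. It
is also the order in all variables jointly, because every solution of \eqref{L}
is of Gevrey class $m+1$. This known fact follows from the estimate
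$\|v\|_{H^{1/(m+1)}}^2\le C(|(Lv,v)|+\|v\|_{L^2}^2)$ of \cite{RS}, for test
functions supported in a fixed bounded set; see \cite{DZ,D}.
\end{remark}

\section{Examples and concluding remarks}

\begin{example}
On $\R^2$ let $q=t_1^{14}t_2^4+t_1^4t_2^{14}$ and $p=|t|^4$, as in
\cite[(4.2)]{C}. Then $m=9$, $s=2$, $j=4$ and $\gamma=2$. The bound obtained
there is $C(1+|t|)^{10}$. Theorem \ref{main} gives $Ce^{-c|t|^3}$, although the
potential tends to $-\infty$ along both axes.
\end{example}

\begin{example}
Condition \eqref{gamma} cannot simply be dropped. Let $q\not\equiv0$, so that
$j\le2m$. Suppose that $\gamma<0$ and that $p(\omega)>0$ at some
$\omega\in S^{n-1}$ where $q$ vanishes to order $j$. This holds for
$q=t_1^{14}t_2^4$, $p=|t|^4$, which is \cite[(4.4)]{C}. Assume that \eqref{S}
has a positive solution $f$ for some $\lambda>0$. Multiplying by $\phi^2/f$ and
integrating by parts gives
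\[
\lambda\int p\phi^2\le\int|\nabla\phi|^2+q\phi^2,
\qquad\phi\in C_0^\infty(\R^n).
\]
Take for $\phi$ a fixed bump function rescaled to the ball with centre
$R\omega$ and radius $r=R^{-(2m-j)/(j+2)}$, with $R$ large. On this ball
$q\le CR^{2m-j}r^j=Cr^{-2}$ and $p\ge cR^{2s}$. Hence
$\lambda\le Cr^{-2}R^{-2s}=CR^{2\gamma/(j+2)}\to0$, a contradiction.
\end{example}

Chanillo expects that solutions with the growth allowed in Theorem \ref{sol}
exist without \eqref{gamma}. The last example confirms his remark that in
general they must oscillate. Apart from Proposition \ref{szero}, we have not
addressed that question.

\begin{thebibliography}{HRW}

\bibitem[ABM]{ABM} P. Albano, A. Bove and M. Mughetti, \emph{Analytic
hypoellipticity for sums of squares and the Treves conjecture},
J. Funct. Anal. 274 (2018); arXiv:1605.03801.

\bibitem[BG]{BG} M. S. Baouendi and C. Goulaouic,
\emph{Nonanalytic-hypoellipticity for some degenerate elliptic operators},
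Bull. Amer. Math. Soc. 78 (1972), 483--486.

\bibitem[BR]{BR} H. Berestycki and L. Rossi, \emph{Generalizations and
properties of the principal eigenvalue of elliptic operators in unbounded
domains}, Comm. Pure Appl. Math. 68 (2015); arXiv:1008.4871.

\bibitem[C]{C} S. Chanillo, \emph{Kirillov theory, Treves strata, Schr\"odinger
equations and analytic hypoellipticity of sums of squares},
arXiv:math/0107106 (2001).

\bibitem[CHL]{CHL} S. Chanillo, B. Helffer and A. Laptev, \emph{Nonlinear
eigenvalues and analytic hypoellipticity}, J. Funct. Anal. 209 (2004),
425--443.

\bibitem[D]{D} M. Derridj, \emph{On Gevrey vectors of L. H\"ormander's
operators}, Trans. Amer. Math. Soc. 372 (2019), 3845--3865.

\bibitem[DZ]{DZ} M. Derridj and C. Zuily, \emph{Sur la r\'egularit\'e Gevrey
des op\'erateurs de H\"ormander}, J. Math. Pures Appl. 52 (1973), 309--336.

\bibitem[F]{F} C. Fefferman, \emph{The uncertainty principle},
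Bull. Amer. Math. Soc. 9 (1983), 129--206.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[H]{H} B. Helffer, \emph{Conditions n\'ecessaires d'hypoanalyticit\'e
pour des op\'erateurs invariants \`a gauche homog\`enes sur un groupe nilpotent
gradu\'e}, J. Differential Equations 44 (1982), 460--481.

\bibitem[HN]{HN} B. Helffer and J. Nourrigat, \emph{Hypoellipticit\'e maximale
pour des op\'erateurs polyn\^omes de champs de vecteurs}, Birkh\"auser, 1985.

\bibitem[HRW]{HRW} B. Helffer, D. Robert and X. P. Wang, \emph{Semiclassical
analysis of a nonlinear eigenvalue problem and non analytic hypoellipticity},
arXiv:math/0304201 (2003).

\bibitem[Ho]{Ho} L. H\"ormander, \emph{Hypoelliptic second order differential
equations}, Acta Math. 119 (1967), 147--171.

\bibitem[La]{La} E. M. Landis, \emph{Second Order Equations of Elliptic and
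Parabolic Type}, Amer. Math. Soc., 1998.

\bibitem[RS]{RS} L. P. Rothschild and E. M. Stein, \emph{Hypoelliptic
differential operators and nilpotent groups}, Acta Math. 137 (1976), 247--320.

\bibitem[Sh]{Sh} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators
with certain potentials}, Ann. Inst. Fourier 45 (1995), 513--546.

\bibitem[Si]{Si} B. Simon, \emph{Schr\"odinger operators with purely discrete
spectrum}, Methods Funct. Anal. Topology 15 (2009); arXiv:0810.3275.

\bibitem[Tr]{Tr} F. Treves, \emph{Symplectic geometry and analytic
hypo-ellipticity}, Proc. Sympos. Pure Math. 65, Amer. Math. Soc., 1999,
201--219.

\end{thebibliography}
\end{document}
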